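\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Quantification of Entanglement and Coherence\\ with Higher Moments: A Cube-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coherent information and the relative entropy of coherence can be bounded using purities, and they are fixed once all moments $\tr\rho^k$ up to the dimension $d$ are known. How well they are determined in between has remained open. Here we give bounds at every order $n$, built from the exact extremes of the von Neumann entropy at fixed moments, and we determine their worst-case width. For all $2\le n<d$, the entropy uncertainty left by the first $n$ moments is of order $\ln[1+(d-n)/n^3]$. We find it exactly for $n=d-1$. For $n\ll d\ll n^3$ it is asymptotic to $4\beta d/n^3$, where $\beta\approx0.227$ is the constant of best polynomial approximation of $u\ln u$. This improves on the standard guarantee $d/n^2$ by a factor of order $n$. Consequently, $\Theta(d^{1/3})$ exact moments are necessary and sufficient to quantify coherence, or the coherent information of two systems of equal size, to fixed precision.
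\end{abstract}

\section*{Introduction}
The usefulness of a quantum state is often measured by a difference of von Neumann entropies, $S(\rho)=-\tr(\rho\ln\rho)$. The coherent information is an achievable rate of entanglement distillation~\cite{DW}, and the relative entropy of coherence~\cite{BCP} is the optimal rate of coherence distillation~\cite{WY}. Collective and randomized measurements, however, give access to the moments $p_k=\tr\rho^k$~\cite{Ekert,Elben}. The range of the entropy at fixed purity $p_2$ is known~\cite{HT,BS}. Smith \emph{et al.}~\cite{Smith} and Zhang \emph{et al.}~\cite{Zhang} turned it into bounds on both resources, and these bounds were recently carried over to multipartite entanglement~\cite{Payn}. At the other extreme, $p_2,\dots,p_d$ fix the whole spectrum. Zhang \emph{et al.} asked how tight the bounds are at intermediate orders. Related work describes the joint range of several R\'enyi entropies~\cite{Harremoes}, studies analytic continuation from integer orders~\cite{Raj}, and bounds the negativity by Gauss quadrature, leaving the convergence rate open~\cite{CM}. The best general guarantee that we know of comes from polynomial approximation of $u\ln u$, the tool behind optimal entropy estimators~\cite{JVHW,WuYang,CGW}. It leaves an uncertainty of order $d/n^2$ after $n$ moments, which suggests that about $\sqrt d$ moments are needed.

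In this work we answer the question of Ref.~\cite{Zhang} for the worst case over states, and show that the true threshold is $d^{1/3}$. We identify the spectra of largest and smallest entropy at every order, which gives nested bounds whose first level is that of Ref.~\cite{Zhang}. We then determine the largest gap between these two entropies, up to a universal factor for all $n$ and $d$, and with the exact leading term on both sides of the threshold. Finally, we construct states showing that no other use of the same data does substantially better.

\section*{Results}
Results~1 and~2 give the bounds, and show that one function $W_n(d)$ controls both their width and the best width possible. Result~3, the main theorem, determines this function. Logarithms are natural, $n\ge2$, and the moments are taken to be known exactly.

\subsection*{Quantification of coherent information.}
The coherent information of a state on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$ is $I(A\rangle B)=S(\rho_B)-S(\rho_{AB})$. To bound each term, list the eigenvalues of a state in increasing order and cut the list into consecutive groups. Each group consists of equal numbers and may be empty. We call a spectrum
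\begin{itemize}
\item of \emph{upper type} if it can be cut into groups $G_1,\dots,G_n$ with $|G_j|\le1$ for even $j$;
\item of \emph{lower type} if it can be cut into a group $G_0$ of zeros and groups $G_1,\dots,G_n$ with $|G_j|\le1$ for odd $j$.
\end{itemize}
Such patterns are known from extremal problems for power sums~\cite{Ursell,Kostov,ABDR}. Among the $d$-dimensional spectra that share $p_1,\dots,p_n$ with $\rho$, exactly one is of upper type and exactly one is of lower type. They attain the largest entropy $S_n^+(\rho)$ and the smallest entropy $S_n^-(\rho)$, respectively (Supplementary Note~1). The worst-case uncertainty is
\begin{equation}
W_n(d)=\max_{\rho\text{ on }\mathbb C^d}\,[S_n^+(\rho)-S_n^-(\rho)].
\end{equation}
It is nonincreasing in $n$ and vanishes for $n\ge d$.

\medskip\noindent
\textbf{Result 1}---Every state satisfies $l_e^{(n)}\le I(A\rangle B)\le u_e^{(n)}$, where
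\begin{equation}
l_e^{(n)}=S_n^-(\rho_B)-S_n^+(\rho_{AB}),\qquad u_e^{(n)}=S_n^+(\rho_B)-S_n^-(\rho_{AB}),
\end{equation}
and $u_e^{(n)}-l_e^{(n)}\le W_n(d_Ad_B)+W_n(d_B)$. Conversely, if $d_A\ge d_B$, there are two states with the same marginal $\rho_B$ and the same first $n$ global moments whose coherent informations differ by $W_n(d_Ad_B)$. If $d_A<d_B$, the same holds with $W_n(d_A^2)$.

\subsection*{Quantification of quantum coherence.}
Let $\rho_{\rm diag}$ be the diagonal part of a $d$-dimensional state in the reference basis. The relative entropy of coherence is $C_{\rm RE}(\rho)=S(\rho_{\rm diag})-S(\rho)$.

\medskip\noindent
\textbf{Result 2}---Every state satisfies $l_c^{(n)}\le C_{\rm RE}(\rho)\le u_c^{(n)}$, where
\begin{equation}
l_c^{(n)}=S_n^-(\rho_{\rm diag})-S_n^+(\rho),\qquad u_c^{(n)}=S_n^+(\rho_{\rm diag})-S_n^-(\rho),
\end{equation}
and $u_c^{(n)}-l_c^{(n)}\le2W_n(d)$. Conversely, there are two states with the same diagonal and the same first $n$ moments whose coherences differ by $W_n(d)$.

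\medskip
For $n=2$, Results~1 and~2 reduce to the bounds of Ref.~\cite{Zhang}, and the intervals are nested as $n$ grows. They can close early. Consider the noise model of Ref.~\cite{Zhang}, a biased GHZ state mixed with white noise. Its global, marginal and diagonal spectra each consist of one repeated value followed by at most two further entries. Such a spectrum is of both types for $n=4$. Both resources are therefore certified exactly at fourth order, for any number of qubits and without assuming the noise model.

\subsection*{Tightness at every order.}
Let $E_n$ be the error of best uniform approximation of $u\ln u$ on $[0,1]$ by polynomials of degree at most $n$, and let $\beta=\lim_{n\to\infty}n^2E_n$. This limit is classical~\cite{Ibragimov}. Its numerical value $\beta\approx0.227$~\cite{JVHW} is not used in any proof. Replacing $u\ln u$ by its approximant gives $W_n(d)\le2dE_n\sim2\beta d/n^2$. The true behaviour is as follows (Supplementary Note~2).

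\medskip\noindent
\textbf{Result 3}---Let $2\le n<d$, $N=n+1$ and $X=(d-n)/N^3$.
\begin{enumerate}
\item[(a)] With equality in the first step when $d=n+1$,
\begin{equation}\label{eq:linear}
W_n(d)\le(d-n)\sum_{j=1,3,5,\dots}\frac{4}{(Nj)^3-Nj}\le\frac{7\zeta(3)}{2}\,\frac{d-n}{n(n+1)(n+2)}.
\end{equation}
\item[(b)] There is a universal constant $c>0$ such that
\begin{equation}
c\ln(1+X)\le W_n(d)\le\ln(1+64X).
\end{equation}
\item[(c)] As $X\to\infty$, uniformly in $n$, $\;W_n(d)=\ln X+O(\ln\ln X)$.
\item[(d)] If $d/n\to\infty$ and $d/n^3\to0$, then
\begin{equation}
W_n(d)=\bigl(4\beta+o(1)\bigr)\frac{d}{n^3}.
\end{equation}
\end{enumerate}

Since $W_n(d)$ is monotone in $n$, part (b) shows that a fixed precision requires $\Theta(d^{1/3})$ moments. Part (d) gives the constant: the smallest order with $W_n(d)\le\varepsilon$ is
\begin{equation}\label{eq:cube}
n=(1+o(1))\,(4\beta d/\varepsilon)^{1/3}\qquad(\varepsilon\to0,\ \ \varepsilon d^2\to\infty).
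\end{equation}

By Results~1 and~2, the worst-case widths of our intervals are within a factor of two of the best possible, for coherence and for coherent information with $d_A\ge d_B$. Suppose in addition that $d_A\to\infty$ and that $d=d_Ad_B$ is in the regime of (d). Then $W_n(d_B)=o(W_n(d))$ by (a), so Result~1 is asymptotically optimal and Eq.~\eqref{eq:cube} holds for the coherent information itself. Part (c) shows that at any fixed order, including that of the purity, the worst-case uncertainty is $\ln d-O(\ln\ln d)$, which is almost the whole range of the entropy.

\section*{Discussion}
We determined how much the first $n$ moments reveal about entropic measures of entanglement and coherence in the worst case. Informally, the gain over $d/n^2$ arises because eigenvalues have integer multiplicities and sum to one. Only $O(n)$ of them can exceed $1/n$, so the polynomial approximation has to be accurate only on an interval of length about $1/n$. The limitation is also not specific to spectral moments. On pure states, all local-unitary invariants of degree at most $n$, including partial-transpose moments, still leave an uncertainty $W_n(\min\{d_A,d_B\})$ in the entanglement entropy (Supplementary Note~1).

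Three questions remain. First, we count exact moments and not samples. Our impossibility statements persist under statistical noise, but attaining Eq.~\eqref{eq:cube} may require very precise data. Second, Results~1 and~2 optimize two spectra separately, so the interval for a particular state need not be the shortest possible. Third, for $d_A<d_B$ the two sides of Result~1 do not match in general.

\section*{Methods}
\subsection*{Evaluating the bounds.}
For each choice of group sizes, the moment conditions are $n$ polynomial equations in at most $n$ group values. Any ordered nonnegative solution is the extremal spectrum of that type, so no further optimization is needed.

A cheaper substitute has the same cubic scaling. Let $x_i$ be the eigenvalues of $\rho$ and $m=\lfloor n/2\rfloor$. The probability measure $\nu=\sum_ix_i\delta_{x_i}$ has moments $\int u^k\dd\nu=p_{k+1}$. The data therefore fix its $m$-point Gauss rule, with nodes $u_j>0$ and weights $\pi_j\ge0$, through an $m\times m$ eigenvalue problem~\cite{GM}. The rule integrates polynomials of degree at most $2m-1$ exactly, and it equals $\nu$ if $\nu$ has at most $m$ atoms. With $\hat S_n=-\sum_j\pi_j\ln u_j$, we prove that
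\begin{equation}\label{eq:gauss}
\hat S_n\le S(\rho)\le\hat S_n+\ln\Bigl(1+\frac{32d}{(n+1)^3}\Bigr).
\end{equation}

\appendix
\section*{Supplementary Note 1: Derivation of the bounds}
Write $N=n+1$, and let $\Pi_k$ be the real polynomials of degree at most $k$. A spectrum is an increasing list of $d$ nonnegative numbers with sum one. Let $V$ be the nonempty compact set of spectra with prescribed $p_1,\dots,p_n$. We write $e_k$ for the elementary symmetric polynomials. By Newton's identities, fixing $p_1,\dots,p_n$ is the same as fixing $e_1,\dots,e_n$.

To a pair of spectra $(x,y)$ we attach the integer-valued step function
\[
\xi(u)=\#\{i:x_i>u\}-\#\{i:y_i>u\},
\]
which vanishes outside $[0,1)$. For absolutely continuous $f$, one has $\sum_i[f(x_i)-f(y_i)]=\int f'\xi\dd u$. Hence $x$ and $y$ have the same first $n$ moments if and only if $\xi\perp\Pi_{n-1}$. Define
\[
\Psi(t)=\int\frac{\xi(u)}{u+t}\dd u=\sum_i\ln\frac{t+x_i}{t+y_i}.
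\]
Using $\int\xi=0$ and $-\ln u=\int_0^\infty[(u+t)^{-1}-(1+t)^{-1}]\dd t$, we obtain
\begin{equation}\label{eq:gap}
S(x)-S(y)=-\int\xi(u)\ln u\dd u=\int_0^\infty\Psi(t)\dd t.
\end{equation}
Such integral formulas, and the monotonicity of $S$ in the $e_k$, appear in Refs.~\cite{MJ,Fannes}.

\begin{lemma}\label{lem:sign}
A nonzero bounded function $\xi\perp\Pi_{n-1}$ on $[0,1]$ changes sign at least $n$ times. Suppose that it starts positive and changes sign exactly $n$ times, at $t_1<\dots<t_n$. Put $\omega(u)=\prod_k(t_k-u)$. Then $\xi\omega\ge0$ and
\begin{equation}\label{eq:rep}
\Psi(t)=\frac{1}{\prod_k(t+t_k)}\int\frac{\xi(u)\omega(u)}{u+t}\dd u .
\end{equation}
In particular, $\Psi(t)>0$ for $t>0$.
\end{lemma}
\begin{proof}
With fewer sign changes, some $q\in\Pi_{n-1}$ would have the sign of $\xi$, giving $\int\xi q>0$. Equation~\eqref{eq:rep} holds because $[\omega(u)-\omega(-t)]/(u+t)\in\Pi_{n-1}$.
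\end{proof}

\subsection*{Maximization}
\begin{theorem}\label{thm:max}
The set $V$ contains exactly one spectrum $x^+$ of upper type. For every other $y\in V$, the function $\xi$ of $(x^+,y)$ starts positive and has exactly $n$ sign changes. Moreover, $S(x^+)>S(y)$ and $e_k(x^+)\ge e_k(y)$ for all $k$.
\end{theorem}
\begin{proof}
A spectrum fails to be of upper type if and only if it contains $n+1$ entries forming a chain
\begin{equation}\label{eq:chain}
z_0<z_1\le z_2<z_3\le z_4<\cdots .
\end{equation}
To see this, fill the groups greedily. An odd group takes all copies of the smallest remaining entry, and an even group takes one copy. If entries remain after $G_n$, one entry from each group and the smallest remaining entry form a chain. Conversely, in a spectrum of upper type, induction places $z_j$ in a group of index at least $j+1$, which is impossible for $j=n$.

Let $x\in V$ be of upper type and $y\in V\setminus\{x\}$. If the claimed sign pattern fails, Lemma~\ref{lem:sign} gives points $0\le u_0<\dots<u_n$ at which $\xi$ has signs $-,+,-,\dots$. Then $x$ has an entry in $[0,u_0]$. It has two entries in each $(u_{2j-1},u_{2j}]$, where $\xi$ drops by at least two. If $n$ is odd, it also has an entry above $u_n$. These entries form a chain \eqref{eq:chain}, a contradiction. Lemma~\ref{lem:sign} and Eq.~\eqref{eq:gap} now give $S(x)>S(y)$, which also proves uniqueness.

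For existence, let $x$ maximize $S+\Lambda e_k$ on $V$, where $\Lambda\ge0$. Suppose that $x$ contains a chain, and put $P(u)=\prod_{j=0}^n(z_j-u)$. Every multiple root of $P$ is a double root at a local maximum, and $P\ge0$ on $(-\infty,0]$. So for small $\epsilon>0$, the polynomial $P+\epsilon$ has $n+1$ positive roots, with the same first $n$ power sums. Replace the $z_j$ by these roots. The new spectrum lies in $V$, and $\prod_j(t+z_j)$ has increased by $\epsilon$. Hence no $e_k$ decreases, and $S$ strictly increases by Eq.~\eqref{eq:gap}. This contradiction shows that $x$ is of upper type. Thus $x=x^+$ for every $\Lambda$, and $\Lambda\to\infty$ gives the last claim.
\end{proof}

\subsection*{Minimization}
\begin{theorem}
The set $V$ contains exactly one spectrum $x^-$ of lower type, and it is the unique minimizer of $S$ on $V$.
\end{theorem}
\begin{proof}
Put all zeros in $G_0$. The same greedy argument shows that a spectrum fails to be of lower type exactly when it contains $n+1$ entries with $0<z_0\le z_1<z_2\le z_3<\cdots$.

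Let $x\in V$ be of lower type and $y\in V\setminus\{x\}$. Suppose that $\xi$ has signs $+,-,+,\dots$ at points $0\le u_0<\dots<u_n$. Then $x$ has two entries in each $(u_{2j},u_{2j+1}]$, and one above $u_n$ if $n$ is even. This is a forbidden chain. So $-\xi$ starts positive and has exactly $n$ sign changes, and $S(x)<S(y)$.

If a minimizer contained a chain, the double roots of $P$ would be local minima. Then $P-\epsilon$ would have $n+1$ positive roots for small $\epsilon>0$, giving a spectrum in $V$ of smaller entropy.
\end{proof}

\subsection*{Bounds on the two resources}
The inequalities and widths in Results~1 and~2 follow by applying the two theorems to each entropy. For the converse statements, take two spectra $x,y$ that attain $W_n$ in the relevant dimension.

If $d_A\ge d_B$, the vectors
\[
\ket{\Phi_{jk}}=d_B^{-1/2}\sum_{l=0}^{d_B-1}e^{2\pi\mathrm{i}jl/d_B}\ket{l+k\bmod d_A}\ket{l},\qquad0\le j<d_B,\quad0\le k<d_A,
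\]
form an orthonormal basis, and each has a maximally mixed marginal on $B$. The two states diagonal in this basis with spectra $x$ and $y$ prove the converse in Result~1. If $d_A<d_B$, restrict $B$ to a subspace of dimension $d_A$. For Result~2, use states diagonal in the Fourier basis, for which $\rho_{\rm diag}=\mathbb I/d$.

Finally, by Schur--Weyl duality, local-unitary invariants of degree at most $n$ are spanned by the quantities $\tr[\rho_{AB}^{\otimes k}(R_A\otimes R'_B)]$ with $k\le n$, where $R,R'$ permute the copies. On a pure state each of them is a product of moments of $\rho_B$ of order at most $k$. Pure states with Schmidt spectra $x$ and $y$ therefore share all these invariants, as stated in the Discussion.

\section*{Supplementary Note 2: Tightness of the bounds}
Let $2\le n<d$ and $D=d-n$. We write $T_j$ and $U_j$ for the Chebyshev polynomials of the first and second kind. The letters $c,C$ denote positive universal constants.

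\subsection*{An extremal inequality}
\begin{lemma}\label{lem:pick}
Let $(x,y)=(x^+,x^-)$ with $x^+\ne x^-$. For $t=(2/N)\sinh^2\phi$ and $\phi>0$,
\[
0<\Psi(t)\le2D\ln\coth(N\phi).
\]
\end{lemma}
\begin{proof}
We turn $\Psi$ into a map of the upper half-plane into itself, and then use the unit trace to control its expansion at infinity.

By Theorem~\ref{thm:max}, $\xi$ has $N$ stretches of alternating sign. Let $h_0,\dots,h_n\ge1$ be the maxima of $|\xi|$ on them. The total variation of $\xi$ is at least $2\sum_jh_j$ and at most $2d$, so $|\xi|\le D$. On $\Omega=\mathbb C\setminus(-\infty,0]$ it follows that
\[
|\operatorname{Im}\Psi(t)|\le D\int_0^1\frac{|\operatorname{Im}t|}{|u+t|^2}\dd u<\pi D .
\]
By Eq.~\eqref{eq:rep}, $\Psi$ has no zeros in $\Omega$. The branch of $\arg\Psi$ that vanishes for $t>0$ lies in $(-N\pi,0)$ on the upper half-plane, because each of the $N$ factors contributes an angle in $(-\pi,0)$.

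On the strip $|\operatorname{Im}w|<\pi/4$, the function $\tanh w$ has modulus less than one and preserves the signs of the real and imaginary parts. Thus $F=\tanh(\Psi/4D)$ satisfies $0<|F|<1$ on $\Omega$. It always lies in the same quadrant, or on the same half-axis, as $\Psi$, so $\arg F\in(-N\pi,0)$ on the upper half-plane too. Therefore $g=F^{-1/N}$ satisfies $|g|>1$ and maps the upper half-plane into itself. So does
\[
H=g+g^{-1}-2,
\]
because $\operatorname{Im}H=(1-|g|^{-2})\operatorname{Im}g$. Also, $H>0$ on $(0,\infty)$.

A function analytic on $\Omega$ with these two properties has the form
\[
H(t)=a+bt+\int_{(0,\infty)}\frac{t}{t+s}\dd\varrho(s),
\]
with $a,b\ge0$ and a positive measure $\varrho$~\cite[Theorem~6.2]{SSV}. In particular $H(t)\ge bt$, where $b=\lim_{t\to\infty}H(t)/t$.

Put $c_k=e_k(x)-e_k(y)$. Then $c_k=0$ for $k\le n$. Equation~\eqref{eq:rep} gives $c_N=\lim_{t\to\infty}t^N\Psi(t)>0$, and Theorem~\ref{thm:max} gives $c_{N+1}\ge0$. Since $e_1=1$,
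\[
\Psi(t)=\ln\frac{\sum_ke_k(x)t^{-k}}{\sum_ke_k(y)t^{-k}}=\frac{c_N}{t^N}\Bigl(1-\frac Mt+O(t^{-2})\Bigr),\qquad M=1-\frac{c_{N+1}}{c_N}\le1 .
\]
Hence $b=(4D/c_N)^{1/N}$ and $H(t)=bt+(bM/N-2)+O(1/t)$. The inequality $H(t)\ge bt$ forces $bM\ge2N$, so $b\ge2N$. For $t>0$ we conclude that
\[
g+g^{-1}-2\ge2Nt=e^{2\phi}+e^{-2\phi}-2 .
\]
Thus $g\ge e^{2\phi}$, and $\Psi\le4D\operatorname{artanh}(e^{-2N\phi})=2D\ln\coth(N\phi)$.
\end{proof}

\begin{theorem}
Result~3(a) holds.
\end{theorem}
\begin{proof}
Insert Lemma~\ref{lem:pick} into Eq.~\eqref{eq:gap}, and use $\ln\coth(N\phi)=2\sum_{j\text{ odd}}e^{-2Nj\phi}/j$:
\[
W_n(d)\le\frac{8D}{N}\sum_{j\text{ odd}}\frac1j\int_0^\infty e^{-2Nj\phi}\sinh(2\phi)\dd\phi=D\sum_{j\text{ odd}}\frac{4}{(Nj)^3-Nj}.
\]
The second step in Eq.~\eqref{eq:linear} follows from $(Nj)^3-Nj\ge j^3(N^3-N)$.

For $d=N$, let $x$ and $y$ be the roots of $T_N(1-Nu)+1$ and $T_N(1-Nu)-1$. Both lists lie in $[0,2/N]$ and sum to one. They share $n$ moments, since the polynomials differ by a constant. As $T_N(1+Nt)=\cosh(2N\phi)$, we get $\Psi=2\ln\coth(N\phi)$, so equality holds.
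\end{proof}

\subsection*{The quadrature bound}
The next proof uses deflation of large eigenvalues, a standard device in the analysis of Lanczos quadrature; see, for example, Ref.~\cite{BJMMR}.

\begin{theorem}\label{thm:gauss}
Equation~\eqref{eq:gauss} holds, and $W_n(d)\le\ln(1+64X)$.
\end{theorem}
\begin{proof}
We have $S(\rho)-\hat S_n=\int_0^\infty R(t)\dd t$, where $R(t)=\int(u+t)^{-1}\dd\nu-\sum_j\pi_j(u_j+t)^{-1}$. If $r\in\Pi_m$ and $r(-t)=1$, then $(1-r^2)/(u+t)\in\Pi_{2m-1}$, so
\[
R(t)=\int\frac{r(u)^2}{u+t}\dd\nu-\sum_j\frac{\pi_jr(u_j)^2}{u_j+t}.
\]
Choosing $r$ to vanish at the nodes gives $R\ge0$.

For the upper bound, put $a=\lfloor(m+1)/2\rfloor$ and $\ell=m+1-a$. At most $a-1$ eigenvalues exceed $1/a$, so we may take
\[
r(u)=\frac{T_\ell(1-2au)}{T_\ell(1+2at)}\prod_{x_i>1/a}\frac{x_i-u}{x_i+t}.
\]
At every eigenvalue, $r^2\le s(t):=\cosh^{-2}(2\ell\phi)$, where $at=\sinh^2\phi$. Concavity gives $\sum_ix_i/(x_i+t)\le d/(1+td)$. Since $t\ge\int_0^ts$,
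\[
S(\rho)-\hat S_n\le\int_0^\infty\frac{s(t)\,d}{1+td}\dd t\le\ln\Bigl(1+d\int_0^\infty s(t)\dd t\Bigr).
\]
From $\sinh(2\phi)\le\sinh(2\ell\phi)/\ell$ we get $\int s\le1/(2a\ell^2)$. As $a\ell^2\ge(m+1)^3/8\ge N^3/64$, Eq.~\eqref{eq:gauss} follows.

Because $\hat S_n$ depends only on the data, $W_n(d)\le\ln(1+32d/N^3)$. For $d\ge2n$ this is at most $\ln(1+64X)$. For $d<2n$ we have $X\le2/27$, and Eq.~\eqref{eq:linear} gives $W_n(d)\le5X\le\ln(1+64X)$.
\end{proof}

\subsection*{Spectra with equal moments}
Moment matching of measures is a standard source of lower bounds~\cite{WuYang}. Here we need integer multiplicities and exactly equal moments. The next lemma achieves both, at a cost of about $N$ extra eigenvalues. Its correction step is an instance of Markov's moment problem~\cite{KN}.

\begin{lemma}\label{lem:round}
Let $\sigma$ be a finite signed measure on $[0,1]$ that annihilates $\Pi_n$, with
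\[
\|\sigma\|\le\tau,\qquad\int u\dd|\sigma|\le\mathcal M,\qquad\Gamma:=-\int u\ln u\dd\sigma>0.
\]
Let $0<\alpha<1$ and $0<\eta\le1/4$. If $d\ge N+\tau/[2\alpha(1-2\eta)]$, then
\[
W_n(d)\ge\frac{2\Gamma}{N+2/\eta+\mathcal M/[(1-\alpha)(1-2\eta)]}.
\]
\end{lemma}
\begin{proof}
Put $f(u)=-\ln u$ and $\xi_0(u)=\sigma((u,\infty))$. Then $\xi_0$ vanishes outside $[0,1)$, $\xi_0\perp\Pi_{n-1}$, and $\int\xi_0f=\Gamma$.

We first round $\xi_0$ to $\xi_1=\lfloor\xi_0+\theta\rfloor$. The coarea formula states that $|\mathrm d\xi_0|$ is the integral over $s\in\mathbb R$ of the measures $|\mathrm d\mathbf 1_{\{\xi_0>s\}}|$~\cite[Theorem~3.40]{AFP}. Applied to the weight $w(u)=\alpha/\tau+(1-\alpha)u/\mathcal M$, it shows that the average of $\int w\,|\mathrm d\xi_1|$ over $\theta\in(0,1)$ is at most one. So for some $\theta\in[\eta,1-\eta]$,
\begin{equation}\label{eq:var}
\int|\mathrm d\xi_1|\le\frac{\tau}{\alpha(1-2\eta)},\qquad\int u\,|\mathrm d\xi_1|\le\frac{\mathcal M}{(1-\alpha)(1-2\eta)}.
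\end{equation}
In particular, $\xi_1$ is a step function up to a null set. The error $r=\xi_0-\xi_1$ satisfies $|r|\le1-\eta$.

Next we restore the moments. The functional
\[
J(q)=\int_0^1\bigl[\,|f-q|-r(f-q)\bigr]\dd u\ge\eta\int_0^1|f-q|\dd u
\]
has a minimizer $q\in\Pi_{n-1}$. By Rolle's theorem, $f-q$ has at most $n$ zeros, so $J$ is differentiable at $q$. Let $\xi_2=\operatorname{sign}(f-q)$ on $(0,1)$, and zero elsewhere. Stationarity gives $\xi_2-r\perp\Pi_{n-1}$, and then $\int(\xi_2-r)f=J(q)\ge0$. Hence $\xi=\xi_1+\xi_2$ is integer-valued, $\xi\perp\Pi_{n-1}$, and $\int\xi f\ge\Gamma$.

We now bound the cost of $\xi_2$. On $(0,1)$, the function $\xi_2-r$ has the sign of $\xi_2$ and modulus in $[\eta,2]$. By Lemma~\ref{lem:sign}, $\xi_2$ has exactly $n$ sign changes $t_k$, and it starts positive. Put $\omega(u)=\prod_k(t_k-u)$. Comparing the two leading coefficients gives
\[
4^n\omega(u)=U_n(1-2u)+\kappa\,U_{n-1}(1-2u)+\cdots,\qquad\kappa=4\sum_kt_k-2n .
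\]
Orthogonality and $\int_0^1|U_n(1-2u)|\dd u=1$ yield
\[
\eta\,4^n\int_0^1|\omega|\dd u\le4^n\int_0^1(\xi_2-r)\,\omega\dd u=\int_0^1(\xi_2-r)\,U_n(1-2u)\dd u\le2 .
\]
The $U_j$ are orthonormal for the weight $(2/\pi)\sqrt{1-v^2}$, and $|U_{n-1}(v)|\sqrt{1-v^2}\le1$. So $|\kappa|\le(4/\pi)4^n\int_0^1|\omega|\le8/(\pi\eta)$. It follows that
\begin{equation}\label{eq:cost}
\int|\mathrm d\xi_2|=2N,\qquad\int u\,|\mathrm d\xi_2|=1+2\sum_kt_k\le N+2/\eta .
\end{equation}

Finally, let $x$ list the downward jumps of $\xi$ and $y$ the upward jumps, with multiplicity. By Eqs.~\eqref{eq:var} and \eqref{eq:cost}, each list has at most $d$ entries, and we pad with zeros. The lists have equal power sums up to order $n$, and their common sum is $s=\frac12\int u\,|\mathrm d\xi|$. The spectra $x/s$ and $y/s$ differ in entropy by $s^{-1}\int\xi f\ge\Gamma/s$. Bounding $s$ by Eqs.~\eqref{eq:var} and \eqref{eq:cost} completes the proof.
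\end{proof}

To produce suitable measures, call a finite, real, even measure $\mu$ on $\mathbb R$ \emph{admissible} if $\hat\mu(\lambda)=\int\cos(\lambda v)\dd\mu(v)$ vanishes for $|\lambda|\le1$. Define
\[
Q=\int v^2\dd|\mu|,\qquad\gamma_N(\mu)=-N^2\sum_{j\ge N}\frac{\hat\mu(j/N)}{j^3-j},\qquad\gamma(\mu)=-\int_1^\infty\frac{\hat\mu(\lambda)}{\lambda^3}\dd\lambda .
\]
Since $\hat\mu$ is bounded and continuous, the Riemann sums $\gamma_N(\mu)$ converge to $\gamma(\mu)$. We use the Chebyshev expansion
\begin{equation}\label{eq:cheb}
\ln(u+\sinh^2\phi)=2\phi-\ln4-2\sum_{j\ge1}\frac{e^{-2j\phi}}{j}\,T_j(1-2u).
\end{equation}
Setting $\phi=0$ and multiplying by $u$ shows that $u\ln u$ has coefficients $1/(j^3-j)$ for $j\ge2$.

Let $\sigma_\mu$ be the image of $\mu$ under $u=\sin^2(v/2N)$, so that $T_j(1-2u)=\cos(jv/N)$. Then $\sigma_\mu$ annihilates $\Pi_n$, and
\begin{equation}\label{eq:push}
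\|\sigma_\mu\|\le\|\mu\|,\qquad\int u\dd|\sigma_\mu|\le\frac{Q}{4N^2},\qquad-\int u\ln u\dd\sigma_\mu=\frac{\gamma_N(\mu)}{N^2}.
\end{equation}
Suppose that $d>N$, $Q<\infty$ and $\gamma_N(\mu)>0$. Put $Y=(d-N)/N^3$ and $K=2\alpha(1-2\eta)Y/\|\mu\|$. Lemma~\ref{lem:round}, applied to $KN^3\sigma_\mu$, gives
\begin{equation}\label{eq:master}
W_n(d)\ge\frac{2K\gamma_N(\mu)}{1+\dfrac{2}{N\eta}+\dfrac{KQ}{4(1-\alpha)(1-2\eta)}}.
\end{equation}

\begin{theorem}\label{thm:lower}
Results~3(b) and 3(c) hold.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:gauss}. For the lower bounds, fix an even Schwartz function $h$ with $0\le\hat h\le1$, such that $\hat h=1$ on $[-1,1]$ and $\hat h=0$ outside $[-2,2]$. Write $\delta_{\pm a}=(\delta_a+\delta_{-a})/2$. For $0<a<b\le1/2$ with $b/a$ an integer, let
\[
\mu_0=a^{-2}(\delta_{\pm a}-\delta_0)-b^{-2}(\delta_{\pm b}-\delta_0),\qquad\mu=\mu_0-h*\mu_0 .
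\]
Then $\mu$ is admissible. In the Taylor expansion of $h*\mu_0$, the two terms $h''/2$ cancel, so $\int(1+v^2)|h*\mu_0|\dd v\le Cb^2$. Hence $\|\mu\|\le Ca^{-2}$ and $Q\le2+Cb^2$.

Moreover, $-\hat\mu=(1-\hat h)\chi$, where
\[
\chi(\lambda)=\frac{1-\cos a\lambda}{a^2}-\frac{1-\cos b\lambda}{b^2}\ge\max\Bigl\{0,\ \frac{\lambda^2}{2}-\frac{a^2\lambda^4}{24}-\frac{2}{b^2}\Bigr\}.
\]
Nonnegativity follows from $|\sin kz|\le k|\sin z|$ with $k=b/a$. Keeping only the terms $N/b\le j\le N/a$ in $\gamma_N$, we find for all $N$ that
\[
\gamma_N(\mu)\ge\tfrac12\ln(b/a)-C .
\]

First fix $a,b$ so that the right side is at least one, and take $\alpha=1/2$, $\eta=1/4$. Equation~\eqref{eq:master} gives $W_n(d)\ge cY/(1+Y)$. We have $Y\ge X/2$ when $d>N$, and Result~3(a) gives $W_n(N)\ge4/N^3$. Thus $W_n(d)\ge cX/(1+X)$ for all $d>n$.

Next let $\Lambda=\ln Y$ be large. Take $\alpha=\eta=1/\Lambda$, $b=\Lambda^{-1/2}$ and $b/a=\lfloor Y^{1/2}\Lambda^{-2}\rfloor$. Then $a^2\ge\Lambda^3/Y$, so $K\ge c\Lambda^2$. The denominator in Eq.~\eqref{eq:master} is therefore at most $(K/2)(1+C/\Lambda)$, and
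\[
W_n(d)\ge\frac{4\gamma_N(\mu)}{1+C/\Lambda}\ge\ln Y-4\ln\ln Y-C .
\]
This proves (c). Together with the previous estimate, it proves (b).
\end{proof}

\subsection*{The sharp constant}
Let $\beta_*$ be the supremum of $\gamma(\mu)$ over admissible $\mu$ with $\|\mu\|\le1$. The preceding example shows that $\beta_*>0$, and clearly $\beta_*\le1/2$.

The supremum is unchanged if we require $Q<\infty$. Indeed, multiply $\mu$ by $[\sin(\epsilon v/2)/(\epsilon v/2)]^2$, whose Fourier transform is supported in $[-\epsilon,\epsilon]$, and take the image under $v\mapsto(1-\epsilon)v$. The new measure is admissible, has norm at most one and has $Q<\infty$. Its transform tends boundedly to $\hat\mu$ as $\epsilon\to0$.

\begin{lemma}\label{lem:limit}
Along a sequence $N\to\infty$, let $\mu_N$ be real, even, compactly supported measures with $\|\mu_N\|\le1$. Suppose that $\psi_N(k)=\int\ln(v^2+k^2)\dd\mu_N(v)$ satisfies
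\[
|\psi_N(k)|\le2\ln\coth\bigl(N\operatorname{arsinh}(k/2N)\bigr)\qquad(k>0).
\]
Then $\limsup\int_0^\infty\psi_N(k)\,k\dd k\le2\beta_*$.
\end{lemma}
\begin{proof}
The majorant decreases with $N$ to $2\ln\coth(k/2)$. Already at $N=2$ it is $O(k^{-4})$ at infinity and logarithmic at zero. Pass to a subsequence that attains the upper limit and along which $\mu_N$ converges weak-$*$ to an even measure $\mu$ with $\|\mu\|\le1$. For $k,k'>0$, the function $\ln[(v^2+k^2)/(v^2+k'^2)]$ vanishes as $|v|\to\infty$, so
\begin{equation}\label{eq:laplace}
\psi_N(k)-\psi_N(k')\longrightarrow\int\ln\frac{v^2+k^2}{v^2+k'^2}\dd\mu=-2\int_0^\infty\frac{e^{-k\lambda}-e^{-k'\lambda}}{\lambda}\,\hat\mu(\lambda)\dd\lambda .
\end{equation}

Taking $k'=k+1$ shows that the bounded continuous function $G(\lambda)=\hat\mu(\lambda)(1-e^{-\lambda})/\lambda$ has a Laplace transform that is $O(e^{-k})$ as $k\to+\infty$. Hence the entire function $\int_0^1e^{k(1-\lambda)}G(\lambda)\dd\lambda$ is bounded on the positive axis. It is also bounded on the closed left half-plane, and it has exponential type. The Phragm\'en--Lindel\"of principle, applied in the two remaining quadrants, shows that it is bounded and therefore constant. It tends to zero as $k\to-\infty$. So $G=0$ on $[0,1]$, and $\mu$ is admissible.

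Now let $k'\to\infty$ in Eq.~\eqref{eq:laplace}, using that $\psi_N(k')\to0$ uniformly in $N$. This gives $\psi_N(k)\to-2\int_1^\infty e^{-k\lambda}\hat\mu(\lambda)\lambda^{-1}\dd\lambda$. By dominated convergence, $\int\psi_Nk\dd k\to2\gamma(\mu)\le2\beta_*$.
\end{proof}

\begin{theorem}
We have $\beta_*=\beta$, and Result~3(d) holds.
\end{theorem}
\begin{proof}
In the regime of (d), $N\to\infty$, $Y\sim d/n^3$ and $Y\to0$. Fix $\alpha$, $\eta$ and an admissible $\mu$ with $\|\mu\|\le1$, $Q<\infty$ and $\gamma(\mu)>0$. Equation~\eqref{eq:master} gives
\[
\liminf\frac{n^3W_n(d)}{d}\ge4\alpha(1-2\eta)\gamma(\mu).
\]
The right side can be made arbitrarily close to $4\beta_*$.

For the converse, take a pair $(x,y)=(x^+,x^-)$ attaining $W_n(d)$, and set
\[
\mu_N=\frac1{2d}\sum_i\Bigl(\delta_{\pm\sqrt{2N^3x_i}}-\delta_{\pm\sqrt{2N^3y_i}}\Bigr).
\]
Then $\psi_N(k)=\Psi(k^2/2N^3)/(2d)$, so Lemma~\ref{lem:pick} verifies the hypothesis of Lemma~\ref{lem:limit}. By Eq.~\eqref{eq:gap},
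\[
W_n(d)=\frac{2d}{N^3}\int_0^\infty\psi_N(k)\,k\dd k\le\bigl(4\beta_*+o(1)\bigr)\frac{d}{N^3}.
\]

It remains to identify $\beta_*$. By the Hahn--Banach theorem, $E_n$ is the maximum of $-\int u\ln u\dd\sigma$ over measures on $[0,1]$ that annihilate $\Pi_n$ and have $\|\sigma\|\le1$. Equation~\eqref{eq:push} gives $\liminf N^2E_n\ge\beta_*$. For a maximizing $\sigma$, Eq.~\eqref{eq:cheb} gives
\[
\Bigl|\int\ln(u+\sinh^2\phi)\dd\sigma\Bigr|\le2\sum_{j\ge N}\frac{e^{-2j\phi}}{j}\le2\sum_{i\ge1}\frac{e^{-2Ni\phi}}{i}\le2\ln\coth(N\phi),
\]
where we grouped $j$ into blocks of length $N$. So Lemma~\ref{lem:limit} applies to the symmetrized image of $\sigma$ under $v=2N\sqrt u$. As in Eq.~\eqref{eq:gap}, $E_n=(2N^2)^{-1}\int\psi_Nk\dd k$. Thus $\limsup N^2E_n\le\beta_*$, and $\beta_*=\beta$.
\end{proof}

\end{document}
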